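\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\ma{\mathcal{A}}
\def\mh{\mathcal{H}}
\def\ml{\mathcal{L}}
\def\mm{\mathcal{M}}
\def\mx{\mathcal{X}}
\def\my{\mathcal{Y}}
\def\mz{\mathcal{Z}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Weak operator closure of covering operators via involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $K$ be an infinite-dimensional absolutely convex
compact set in a Banach space. Ostrovskii and Shulman proved that every
operator preserving the closed span of $K$ can be approximated, in the weak
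operator topology, by operators $D$ with $DK\supset K$. We give a short proof
based on one explicit involution. It uses only linear algebra and the
Hahn--Banach theorem. For Hilbert spaces we also prove the ultra-weak analogue,
which they had asked for.

\section{Introduction}

Let $\mx$ be a Banach space and $K\subset\mx$. Following Ostrovskii and Shulman
\cite{OS09}, we write $G(K)$ for the semigroup of bounded operators $D$ that
{\it cover} $K$, meaning $DK\supset K$, and $WG(K)$ for its closure in the weak
operator topology (WOT). Their main result \cite[Theorem 2.1]{OS09} states that
if $K$ is compact, absolutely convex and infinite-dimensional, then $WG(K)$
contains every operator that maps the closed span of $K$ into itself. The
purpose of this note is to prove this more simply.

A covering condition is awkward to check because it asks for preimages. For an
involution no preimages need to be found:
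\begin{equation}\label{E:idea}
\hbox{if } J^2=I \hbox{ and } JK\subset\lambda K, \hbox{ then }
K=J(JK)\subset\lambda JK.
\end{equation}
So it is enough to write down an involution $J$ for which $\lambda J$ has
finitely many prescribed matrix coefficients, with an upper bound for $JK$ that
does not depend on $\lambda$.

This is done in Section 2, which contains the whole proof. The other two
sections are supplements. In Section 3 we recover the exact description of
$WG(K)$ for compacts with lacunary widths. In Section 4 we treat the ultra-weak
topology.
\medskip

\noindent{\bf Notation.} Scalars may be real or complex, and $\ml(\mx)$ is the
algebra of bounded operators on $\mx$. As in \cite{OS09}, we put
\[V_K=\overline{\lin(K)},\qquad \ma_K=\{T\in\ml(\mx):~TV_K\subset V_K\}.\]
We call $K$ infinite-dimensional if its linear span $\lin(K)$ is. For an
absolutely convex $K$ one has $\alpha K+\beta K\subset(|\alpha|+|\beta|)K$, and
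therefore $\lin(K)=\bigcup_{a>0}aK$.
\medskip

\noindent{\bf Remark on related work.} The only earlier proof known to us is the
original one. Three of its ideas are kept here: interpolating modulo a subspace
of finite codimension, letting the operator be a large scalar on such a
subspace, and correcting it freely outside $V_K$. What we replace is the
construction in \cite[Lemma 2.3]{OS09}. That construction uses two projections
and several compatible complements, and assembles the operator from four pieces
with three large parameters; the operator to be approximated must also be
perturbed first. Here one formula with one parameter does all of this.

Choosing vectors to be linearly independent, so that an operator can be
prescribed on them at will, is a classical device. It gives the strong density
of operators with square zero \cite[Problem 111]{Hal82}, and it is used for a
different purpose in \cite[Lemma 8.2]{OS09}. See \cite{HNRR79} for related
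density theorems on similarity orbits. Those results involve no covering
condition.
\medskip

The mechanism can already be seen in the plane.

\begin{example} {\rm Fix a scalar $t$. The matrices
\[J_\lambda=\begin{pmatrix} t/\lambda & 1-t^2/\lambda^2\\ 1 & -t/\lambda
\end{pmatrix},\qquad \lambda\ge1,\]
are uniformly bounded involutions. By \eqref{E:idea}, $\lambda J_\lambda$ covers
the unit disc for large $\lambda$, while its upper left entry stays equal to
$t$.}
\end{example}

\section{$\ma_K\subset WG(K)$}

\begin{theorem}[Ostrovskii--Shulman]\label{T:main} For every
infinite-dimensional absolutely convex compact set $K$ in a Banach space $\mx$
we have $\ma_K\subset WG(K)$.
\end{theorem}

\begin{remark} {\rm The proof uses compactness only through the boundedness of
$K$, and it does not use the completeness of $\mx$.}
\end{remark}

\begin{lemma}\label{L:main} Let $K$ be as above and let $M\subset\mx$ be a
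closed subspace of finite codimension. Given linearly independent
$y_1,\dots,y_m\in V_K$ and arbitrary $t_1,\dots,t_m\in V_K$, there is
$D\in G(K)$ with $Dy_i-t_i\in M$ for all $i$.
\end{lemma}

\begin{proof} Put $\mz=\lin(K)$. The subspace $\mz+M$ is closed, being the
preimage of a subspace of the finite-dimensional space $\mx/M$, so it contains
$V_K$. Hence for each $x\in V_K$ the set $\mz\cap(x+M)$ is a translate of the
infinite-dimensional space $\mz\cap M$, and lies in no finite-dimensional
subspace. We can therefore choose, one after another,
\[u_i\in\mz\cap(y_i+M),\qquad v_i\in\mz\cap(t_i+M)\qquad(1\le i\le m)\]
so that the $3m$ vectors $y_i,u_i,v_i$ are linearly independent. By the
Hahn--Banach theorem there are $g_1,\dots,g_m\in\mx^*$ with
\[g_i(y_j)=\delta_{ij},\qquad g_i(u_j)=2\delta_{ij},\qquad g_i(v_j)=0.\]
Take $a,b>0$ such that $u_i,v_i\in aK$ and $|g_i|\le b$ on $K$ for all $i$, and
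set
\[\lambda=1+2mab,\qquad w_i=u_i-\lambda^{-1}v_i,\qquad
Jx=x-\sum_{i=1}^m g_i(x)w_i .\]
We check that $D=\lambda J$ has both required properties.
\medskip

{\it Covering.} Since $g_i(w_j)=2\delta_{ij}$, we have $Jw_j=-w_j$, and so
\[J^2x=Jx+\sum_{i=1}^m g_i(x)w_i=x.\]
Since $w_i\in 2aK$, we have $JK\subset(1+2mab)K=\lambda K$. Applying $J$ to this
inclusion gives $K\subset DK$.
\medskip

{\it Interpolation.} Since $Jy_i=y_i-w_i$, we have
\[Dy_i-t_i=\lambda(y_i-u_i)+(v_i-t_i)\in M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}] Let $T\in\ma_K$, let
$\my\subset\mx$ be a finite-dimensional subspace, and let $M$ be the common
kernel of finitely many elements of $\mx^*$. By the definition of the WOT, it
is enough to find $D'\in G(K)$ with $(D'-T)\my\subset M$.

Choose a basis $y_1,\dots,y_n$ of $\my$ whose first $m$ vectors span
$\my\cap V_K$. Lemma \ref{L:main}, with $t_i=Ty_i\in V_K$, gives $D\in G(K)$
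such that $(D-T)y_i\in M$ for $i\le m$. The remaining vectors
$y_{m+1},\dots,y_n$ are linearly independent modulo the closed subspace $V_K$.
Hence, by the Hahn--Banach theorem, some finite rank operator $R\in\ml(\mx)$
vanishes on $V_K$ and satisfies $Ry_i=(T-D)y_i$ for $i>m$. Take $D'=D+R$.
\end{proof}

\begin{corollary} If $\lin(K)$ is dense in $\mx$, then $G(K)$ is {\rm WOT}-dense
in $\ml(\mx)$.
\end{corollary}

\section{Kolmogorov $n$-widths and the reverse inclusion}

The algebra $\ma_K$ in Theorem \ref{T:main} cannot in general be enlarged. This
is \cite[Theorem 3.7]{OS09}. For completeness we include a proof, which
condenses the three lemmas of \cite[Section 3]{OS09} into one estimate.

\begin{definition} {\rm The {\it Kolmogorov $n$-width} of $K\subset\mx$ is
\[d_n(K)=\inf_{\dim L\le n}\ \sup_{x\in K}\ \dist(x,L),\]
where $L$ runs over subspaces of $\mx$. For an infinite-dimensional compact
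these numbers are positive and tend to $0$. They are called {\it lacunary} if
$\liminf_n d_{n+1}(K)/d_n(K)=0$.}
\end{definition}

\begin{theorem}[Ostrovskii--Shulman] If $K$ is as in Theorem
{\rm\ref{T:main}} and its widths are lacunary, then $WG(K)=\ma_K$.
\end{theorem}

\begin{proof} Since $\ma_K$ is WOT-closed, it remains to prove
$G(K)\subset\ma_K$. Suppose that $D\in G(K)\setminus\ma_K$. Then there are
$z\in K$ and $f\in\mx^*$ with $f|_{V_K}=0$ and $f(Dz)=1$. Put $\nu=f\circ D$.
Every vector that $D$ maps into $K$ lies in $\ker\nu$, so
$K\subset D(K\cap\ker\nu)$.

Let $n$ be so large that $\delta=2d_{n+1}(K)$ satisfies
$\delta\|\nu\|\le\frac12$. Choose a subspace $L$ with $\dim L\le n+1$ and
$\dist(x,L)<\delta$ for all $x\in K$, and choose $z'\in L$ with
$\|z-z'\|<\delta$. Then $|\nu(z')|\ge\frac12$, and the projection
\[Px=x-\frac{\nu(x)}{\nu(z')}\,z'\]
has norm at most $C=2+2\|\nu\|\,\|z\|$. It fixes $\ker\nu$ and annihilates $z'$,
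so $K\subset DPK$ and $\dim DPL\le n$. Consequently
\[d_n(K)\le\|DP\|\,\delta\le 2C\|D\|\,d_{n+1}(K)\]
for all large $n$, which contradicts lacunarity.
\end{proof}

\section{Ultra-weak topology}

Let $\mh$ be a Hilbert space. The ultra-weak topology on $\ml(\mh)$ is generated
by the functionals $S\mapsto\operatorname{tr}(SN)$, where $N$ is nuclear. It is
finer than the WOT and agrees with it on bounded sets. In
\cite[Remark 4.12]{OS09} the authors ask for a version of Theorem \ref{T:main}
in this topology. It can be obtained from large multiples of slightly perturbed
involutions.

\begin{theorem} For every infinite-dimensional absolutely convex compact set
$K\subset\mh$, the ultra-weak closure of $G(K)$ contains $\ma_K$.
\end{theorem}

\begin{proof} Let $T\in\ma_K$ and let $P$ be the orthogonal projection onto
$V_K$. The map $D\mapsto DP+T(I-P)$ from $\ml(V_K)$ to $\ml(\mh)$ is
ultra-weakly continuous, preserves the property of covering $K$, and sends
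$T|_{V_K}$ to $T$. So we may assume that $V_K=\mh$. Given an ultra-weakly
continuous linear map $\Phi$ from $\ml(\mh)$ onto a finite-dimensional space,
it is enough to find $D\in G(K)$ with $\Phi(D)=\Phi(T)$.

The Gram--Schmidt process, applied to a dense sequence in $K$, gives an
orthonormal basis $\{e_j\}_{j=1}^\infty$ of $\mh$ contained in $\lin(K)$. Let
$P_n$ be the orthogonal projection onto $E_n=\lin\{e_1,\dots,e_n\}$, and let
$\mm_n=P_n\ml(\mh)P_n$. The spaces $\mm_n$ increase and have ultra-weakly dense
union, so $\Phi|_{\mm_k}$ is surjective for some $k$. Composing $\Phi$ with a
linear right inverse of this restriction, we get an ultra-weakly continuous
linear map $\Psi:\ml(\mh)\to\mm_k$ with $\Phi\circ\Psi=\Phi$.

Let $J_n$ be the unitary involution which exchanges $e_j$ and $e_{n+j}$ for
$j\le n$ and fixes the other basis vectors. Then $J_n\to0$ ultra-weakly. As
$\mm_k$ is finite-dimensional, we can fix $n\ge k$ with
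$\|\Psi(J_n)\|\le\frac14$. For $\lambda>4\|\Psi(T)\|$ put
\[U=J_n-\Psi(J_n)+\lambda^{-1}\Psi(T),\]
so that $\Phi(\lambda U)=\Phi(T)$. Since $\|U-J_n\|\le\frac12$, the operator $U$
is invertible and $\|U^{-1}\|\le2$. Thus $U^{-1}-I=(I-U)U^{-1}$ has norm at most
$3$ and takes values in $E_{2n}$.

The absolutely convex set $K$ contains a nonzero multiple of each $e_j$, so it
absorbs every bounded subset of $E_{2n}$. Hence $(U^{-1}-I)K\subset cK$ for some
$c>0$ independent of $\lambda$. If also $\lambda\ge1+c$, then
$U^{-1}K\subset\lambda K$, that is, $D=\lambda U$ covers $K$.
\end{proof}

\end{document}
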